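\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tc}{\tilde{c}}
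\newcommand{\tv}{\tilde{v}}

\begin{document}
\title{Invariant Bilinear Forms on Modular Vertex Algebras\\ without a Given $\Sl_2$-Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify the invariant bilinear forms on an arbitrary $\BZ$-graded vertex algebra over a commutative ring. The theorem of Li and Mu assumes an action of the divided power algebra $\CH$ of $\Sl_2$. We remove this hypothesis. Invariant forms correspond to the functionals on the degree-zero subspace that satisfy an orthogonality condition on generators. Every such form is symmetric, and it determines an $\CH$-action modulo its radical. As applications, we determine the optimal number of divided powers in Li and Mu's formula, and we find the exact range of Li's criterion in odd characteristic $p$: a simple vertex operator algebra of CFT type with $L(1)V_1=0$ is self-dual if it is generated in degrees at most $p$, but need not be if it is generated in degrees at most $p+1$.
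\end{abstract}

\section{Introduction}
Invariant bilinear forms on a vertex operator algebra $V$ in characteristic zero were defined by Frenkel, Huang and Lepowsky \cite{FHL} through the identity
\begin{equation}\label{FHL-invariance}
(Y(a,z)u,v)=(u,Y(e^{zL_1}(-z^{-2})^{\deg}a,z^{-1})v).
\end{equation}
Li \cite{Li} identified the space of these forms with $(V_0/L(1)V_1)^{*}$. In particular, a simple vertex operator algebra of CFT type is self-dual exactly when $L(1)V_1=0$. Scheithauer \cite{S} and Roitman \cite{R1} extended Li's theorem to gradings that are not bounded below, and Roitman needs only an action of $\Sl_2$ in place of a conformal vector.

In characteristic $p$, the exponential in \eqref{FHL-invariance} cannot be formed from a conformal vector. For this reason Li and Mu \cite{LM} introduced $\CH$-module vertex algebras, in which divided powers $L_1^{(n)}$ are part of the data. Their main theorem concerns a lower truncated $\CH$-module vertex algebra over an algebraically closed field of odd characteristic. It identifies the space of invariant forms with
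\begin{equation}\label{LM-formula}
\Bigl(V_0\Big/\sum_{n\ge 1}L_1^{(n)}V_n\Bigr)^{*}.
\end{equation}
Griffin \cite{G1} has carried this framework over to commutative rings, and has used it in the study of conformal blocks \cite{G2}. In all of these works the action of $\Sl_2$ or of $\CH$ is a hypothesis. In characteristic $p$ it is a substantial one, since it has to be verified separately for each family of vertex operator algebras.

In this paper, we classify invariant forms without this hypothesis, and we obtain the action of $\CH$ as a conclusion. We then use the classification to sharpen \eqref{LM-formula} and to decide how much of Li's original criterion survives in characteristic $p$.

Let us describe the results more precisely. Let $V=\bigoplus_{n\in\BZ}V_n$ be a $\BZ$-graded vertex algebra over a commutative ring, with translation operators $\D^{(n)}$. We impose no finiteness or truncation condition. Consider a bilinear form for which distinct degrees are orthogonal and $(\1,\D^{(n)}V)=0$ for $n\ge1$. We call it \emph{invariant} if \eqref{FHL-invariance} holds with the vectors $L_1^{(i)}a$, $i\ge 1$, replaced by \emph{some} vectors of degree $\deg a-i$. A form that is invariant in the sense of \cite{LM}, for any $\CH$-action, has this property. To a functional $f$ on $V_0$ we attach the pairing
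\begin{equation*}
P_f(u,v)=f(u_{m+n-1}v)\qquad (u\in V_m,\ v\in V_n).
\end{equation*}
Fix any set of homogeneous generators of $V$. Our main result, Theorem \ref{main}, states that invariant forms correspond bijectively to the functionals $f$ on $V_0/\sum_{n\ge1}\D^{(n)}V_{-n}$ with the following property: each generator, of degree $m$ say, can be made $P_f$-orthogonal to $V_{<m}$ by adding a vector of $V_{<m}$. Moreover, every invariant form is symmetric, its radical $J$ is an ideal, and $V/J$ has a unique $\CH$-module vertex algebra structure for which the form is invariant in the sense of \cite{LM}.

For a simple finitely generated vertex operator algebra, this reduces the question whether $f\ne0$ gives a nondegenerate form to the nonvanishing of finitely many determinants (Corollary \ref{determinant}). For an $\BN$-graded vertex algebra over a field with $\dim V_0<\infty$, we show that either there is no nondegenerate invariant form, or these forms correspond to all the Frobenius functionals on the algebra $V_0$ (Theorem \ref{frobenius}).

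Now suppose that $V$ is defined over a field of characteristic $p$, vanishes in degrees below $-s$, and is generated in degrees at most $d$, where $d,s\ge0$. If $V$ is an $\CH$-module vertex algebra, we recover Li and Mu's theorem and show that \eqref{LM-formula} equals
\begin{equation*}
\Bigl(V_0\Big/\sum_{p^r\le d+s}L_1^{(p^r)}V_{p^r}\Bigr)^{*}
\end{equation*}
(Theorem \ref{finite-formula}). If $V$ is only a vertex operator algebra, we show that Li's description $(V_0/L(1)V_1)^{*}$ remains valid when $d+s<p$, and also when $V$ is of CFT type and $d\le p$ (Theorem \ref{Li-modular}). One would like to drop the bound on $d$, at least for simple algebras of CFT type. We prove that this is impossible. For every odd $p$ there is a simple vertex operator algebra of CFT type with $L(1)V_1=0$ and $d=p+1$ that has no nonzero invariant form, and there is another example with $V_1=0$.

Several ingredients come from earlier work. Recovering a form from the functional $(\1,\cdot)$ is the idea of \cite{Li}, and forms with values in a module are used in \cite{R1}. Proposition \ref{key} adapts the change of variable behind the contragredient construction of \cite{FHL}. There the conjugation formula for $e^{zL_1}$ is an input, while here it is deduced. Constructions of vertex algebras from correlation functions that are assumed to be M\"obius covariant can be found in \cite{GG} and \cite{R2}. A uniqueness result related to ours, for conformal vectors of self-dual algebras over $\BC$, is \cite[Proposition 4.8]{CKLW}. A pairing defined by modes alone is used in \cite[Section 8]{BFMN} to study maximal orders. Our counterexamples use the shifts of grading studied over $\BC$ by Dong and Mason \cite{DM}.

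The plan of the paper is the following. Section 2 fixes the definitions and introduces $P_f$. In Section 3, we show that the orthogonality condition passes from generators to the whole algebra. In Section 4, we prove the classification. In Section 5, we apply it to $\CH$-module vertex algebras and vertex operator algebras. In Section 6, we construct the examples which show that the bounds are sharp.

\section{Basics}
Throughout, $R$ is a commutative ring, $M$ is an $R$-module, and $\BF$ is a field. Vertex algebras are over $R$ unless a field is specified. Bilinear forms take values in $M$; in statements over $\BF$ we take $M=\BF$. We write $\BN$ for the set of nonnegative integers, and we expand $(z+x)^n$ in nonnegative powers of the second summand.

Let $V=\bigoplus_{n\in\BZ}V_n$ be a \emph{$\BZ$-graded vertex algebra}, so that $\1\in V_0$ and $a_rV_n\subset V_{m+n-r-1}$ for $a\in V_m$. We set $V_{<m}=\bigoplus_{n<m}V_n$ and $V_{\le m}=V_{<m+1}$. We say that $V$ is \emph{$\BN$-graded} if $V_{<0}=0$, and \emph{of CFT type} if in addition $V_0=R\1$. Define $e^{x\D}=\sum_{n\ge0}x^n\D^{(n)}$ by $e^{x\D}v=Y(v,x)\1$. Then (see \cite{B}, \cite[Section 2]{G1}) we have $e^{x\D}e^{z\D}=e^{(x+z)\D}$ and
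\begin{equation}\label{translation}
e^{x\D}Y(u,z)e^{-x\D}=Y(u,z+x),\qquad Y(u,z)v=e^{z\D}Y(v,-z)u.
\end{equation}
Set $\D^{+}V=\sum_{n\ge1}\D^{(n)}V$.

We recall the algebra $\CH$ from \cite[Section 3]{LM}. It is the Kostant $\BZ$-form of $U(\Sl_2)$, tensored with $R$. It has the basis $L_{-1}^{(i)}L_0^{(j)}L_1^{(k)}$, where $L_{\pm1}^{(n)}=L_{\pm1}^n/n!$ and $L_0^{(n)}=\binom{-2L_0}{n}$. Let $\theta$ be the anti-automorphism that fixes $L_0^{(n)}$ and exchanges $L_1^{(n)}$ with $L_{-1}^{(n)}$. Write $e^{xL_{\pm1}}=\sum_{n\ge0} x^nL_{\pm1}^{(n)}$. Operators $L_{\pm1}^{(n)}$ of degree $\mp n$ on a graded $R$-module, with $L_{\pm1}^{(0)}=1$, define an $\CH$-action with $L_0^{(n)}=\binom{-2\deg}{n}$ if and only if
\begin{align}
e^{xL_{\pm1}}e^{zL_{\pm1}}&=e^{(x+z)L_{\pm1}},\label{H1}\\
e^{xL_1}e^{zL_{-1}}&=e^{z(1-xz)^{-1}L_{-1}}e^{x(1-xz)L_1}(1-xz)^{-2\deg}.\label{H2}
\end{align}
Indeed, these relations and the grading give the rules that express a product of two basis elements in the basis.

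The next two definitions are those of \cite{LM}, with lower truncation weakened to local finiteness.

\begin{definition}
An \emph{$\CH$-module vertex algebra} is a $\BZ$-graded vertex algebra $V$ with an $\CH$-action as above such that $L_{-1}^{(n)}=\D^{(n)}$, $e^{xL_1}\1=\1$, $e^{xL_1}V\subset V[x]$, and
\begin{equation}\label{conjugation}
e^{xL_1}Y(a,z)b=Y\bigl(e^{x(1-xz)L_1}(1-xz)^{-2\deg}a,\,z/(1-xz)\bigr)e^{xL_1}b\quad\text{for }a,b\in V.
\end{equation}
\end{definition}

\begin{definition}
A bilinear form on an $\CH$-module vertex algebra $V$ is \emph{$\CH$-invariant} if it satisfies \eqref{FHL-invariance} and $(hu,v)=(u,\theta(h)v)$ for all $a,u,v\in V$ and $h\in\CH$.
\end{definition}

From here to the end of Section 4, $V$ is an arbitrary $\BZ$-graded vertex algebra. By a \emph{functional} we mean a linear map $f:V_0\to M$, extended by zero to the other degrees. Define a bilinear map $P=P_f:V\times V\to M$ by $P(u,v)=\sum_{r\in\BZ}f(u_rv)$. Equivalently,
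\begin{equation}\label{two-point}
f(Y(u,z)v)=P(u,v)z^{-m-n}\quad\text{for }u\in V_m,\ v\in V_n.
\end{equation}

We shall use commutativity and associativity in the following standard form.

\begin{lemma}\label{rationality}
Let $f$ be a functional, let $a,b,v\in V$, and let $N\in\BN$ satisfy $a_rb=0$ for $r\ge N$. Then there is $g\in M[z_1^{\pm1},z_2^{\pm1}]$ such that
\begin{gather}
g(z_1,z_2)=(z_1-z_2)^Nf(Y(a,z_1)Y(b,z_2)v)=(z_1-z_2)^Nf(Y(b,z_2)Y(a,z_1)v),\label{comm}\\
g(z_2+z_0,z_2)=z_0^Nf(Y(Y(a,z_0)b,z_2)v).\label{assoc}
\end{gather}
\end{lemma}

\begin{proof}
The two series in \eqref{comm} agree by weak commutativity. The exponents of $z_2$ are bounded below in the first, and those of $z_1$ in the second. Since $f$ is supported in degree zero, only finitely many total degrees occur. So their common value $g$ is a Laurent polynomial. Multiply the Jacobi identity by $z_0^N$ and apply $f$. This gives
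\begin{equation*}
z_2^{-1}\delta\Bigl(\frac{z_1-z_0}{z_2}\Bigr)g(z_1,z_2)=z_2^{-1}\delta\Bigl(\frac{z_1-z_0}{z_2}\Bigr)z_0^Nf(Y(Y(a,z_0)b,z_2)v),
\end{equation*}
and taking $\Res_{z_1}$ yields \eqref{assoc}.
\end{proof}

Set $\sigma=(-1)^{\deg}$ and $J_f=\{u\in V\mid P(u,V)=0\}$.

\begin{lemma}\label{pairing}
Let $f$ be a functional with $f(\D^{+}V)=0$. Then
\begin{equation}\label{P-symmetry}
P(u,v)=P(\sigma v,\sigma u),\qquad P(\1,v)=P(v,\1)=f(v)\quad\text{for }u,v\in V.
\end{equation}
Furthermore, $J_f$ is graded, it equals $\{v\mid P(V,v)=0\}$, and it is the largest ideal of $V$ contained in $\ker f$.
\end{lemma}

\begin{proof}
Since $fe^{x\D}=f$, skew-symmetry gives \eqref{P-symmetry}. The first identity in \eqref{translation} gives $f(Y(u,z)e^{-x\D}v)=f(Y(u,z+x)v)$, and hence
\begin{equation}\label{P-translation}
P(u,e^{-x\D}v)=(1+x)^{-m-n}P(u,v)\quad\text{for }u\in V_m,\ v\in V_n.
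\end{equation}
Let $u=\sum_m u^m\in J_f$ with $u^m\in V_m$, and let $v\in V_n$. Then $\sum_m(1+x)^{-m-n}P(u^m,v)=0$. Multiply by a large power of $1+x$. As the nonnegative powers of $1+x$ form a basis of $R[x]$, each $P(u^m,v)$ is zero. Thus $J_f$ is graded, and \eqref{P-symmetry} gives its second description. By \eqref{P-translation}, it is stable under each $\D^{(n)}$.

Let $v\in J_f$ be homogeneous and let $a,b\in V$. The right side of \eqref{assoc} vanishes, so $g=0$. The series $f(Y(a,z_1)Y(b,z_2)v)$ lies in $M[z_1^{\pm1}]((z_2))$, on which $z_1-z_2$ acts invertibly. So this series vanishes, which means that $b_rv\in J_f$ for all $r$. By skew-symmetry, $J_f$ is an ideal. It lies in $\ker f$ by \eqref{P-symmetry}, and every ideal contained in $\ker f$ lies in $J_f$ by the definition of $P$.
\end{proof}

\section{Orthogonal lifts and admissible functionals}
In this section, we find a substitute for the vector $e^{L_1}a$ that is defined in terms of a functional alone, and we determine how it behaves under products.

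\begin{definition}
A \emph{lift} of $a\in V_m$ is a vector $\ta\in a+V_{<m}$. The integer $m$ is regarded as part of the data, also when $a=0$. The lift is \emph{orthogonal} for a functional $f$ if $P_f(\ta,V_{<m})=0$.
\end{definition}

Write a lift as a finite sum $\ta=\sum_{i\ge0}a^{[i]}$ with $a^{[i]}\in V_{m-i}$ and $a^{[0]}=a$. Set
\begin{equation*}
\ta(x)=\sum_{i\ge0}x^ia^{[i]},\qquad \ta^{*}(w)=(-w^{-2})^m\,\ta(w),\qquad Y^{*}(\ta,w)=Y(\ta^{*}(w),w^{-1}).
\end{equation*}
By \eqref{two-point}, we have
\begin{equation}\label{at-infinity}
f(Y^{*}(\ta,w)v)=(-1)^mP(\ta,v)\,w^{n-m}\quad\text{for }v\in V_n.
\end{equation}
Therefore \emph{$\ta$ is orthogonal if and only if $f(Y^{*}(\ta,w)v)\in M[w]$ for all $v\in V$.} In that case we denote the value of this polynomial at $w=0$ by $\lambda(\ta,v)$. Thus
\begin{equation}\label{lambda}
\lambda(\ta,v)=\delta_{m,n}(-1)^mP(\ta,v)\quad\text{for }v\in V_n.
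\end{equation}

\begin{lemma}\label{product-lift}
Let $\ta$ and $\tb$ be lifts of $a\in V_m$ and $b\in V_n$. There are lifts $\tc^{\,r}$ of $a_rb\in V_{m+n-r-1}$, for $r\in\BZ$, such that
\begin{equation}\label{product1}
\sum_{r}\tc^{\,r}(x)z^{-r-1}=(1-xz)^{-2m}\,Y\bigl(\ta(x(1-xz)),\,z/(1-xz)\bigr)\tb(x)
\end{equation}
in $V[x]((z))$. Furthermore, in $V[w^{\pm1}]((w_0))$ we have
\begin{equation}\label{product2}
\sum_{r}(\tc^{\,r})^{*}(w)w_0^{-r-1}=Y\bigl(\ta^{*}(w+w_0),\,(w+w_0)^{-1}-w^{-1}\bigr)\tb^{*}(w).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $z^{-r-1}$ on the right side of \eqref{product1} is the finite sum
\begin{equation*}
\sum_{i,j,l\ge0}(-1)^l\binom{i-2m+r+l+1}{l}x^{i+j+l}\,(a^{[i]})_{r+l}\,b^{[j]}.
\end{equation*}
Its constant term is $a_rb$, and its coefficient of $x^k$ has degree $m+n-r-1-k$. This proves the first assertion. Now substitute $x=w$ and $z=-w_0w^{-2}$. Then
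\begin{equation*}
1-xz=\frac{w+w_0}{w},\qquad x(1-xz)=w+w_0,\qquad \frac{z}{1-xz}=(w+w_0)^{-1}-w^{-1}.
\end{equation*}
Multiplying \eqref{product1} by $(-w^{-2})^{m+n}$, we obtain \eqref{product2}.
\end{proof}

The following is the key step.

\begin{proposition}\label{key}
In Lemma \ref{product-lift}, assume that $\ta$ and $\tb$ are orthogonal for a functional $f$. Then every $\tc^{\,r}$ is orthogonal, and
\begin{equation}\label{key-identity}
\sum_{r}\lambda(\tc^{\,r},v)z^{-r-1}=\lambda(\tb,Y^{*}(\ta,z)v)\quad\text{for }v\in V.
\end{equation}
\end{proposition}

\begin{proof}
Fix $v\in V$. Choose $N\in\BN$ such that $(a^{[i]})_rb^{[j]}=0$ for all $i,j$ and all $r\ge N$. Let $g_{ij}$ be the Laurent polynomial attached to $a^{[i]},b^{[j]},v$ by Lemma \ref{rationality}. Set
\begin{equation*}
G(w_1,w_2)=(-1)^{m+n}(-w_1w_2)^N\sum_{i,j}w_1^{i-2m}w_2^{j-2n}g_{ij}(w_1^{-1},w_2^{-1})\in M[w_1^{\pm1},w_2^{\pm1}].
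\end{equation*}
Since $-w_1w_2(w_1^{-1}-w_2^{-1})=w_1-w_2$, equation \eqref{comm} gives
\begin{align}
G(w_1,w_2)&=(w_1-w_2)^Nf(Y^{*}(\ta,w_1)Y^{*}(\tb,w_2)v)\label{G1}\\
&=(w_1-w_2)^Nf(Y^{*}(\tb,w_2)Y^{*}(\ta,w_1)v).\label{G2}
\end{align}
As $\ta$ is orthogonal, \eqref{G1} contains no negative power of $w_1$. As $\tb$ is orthogonal, \eqref{G2} contains no negative power of $w_2$. Hence $G\in M[w_1,w_2]$, and \eqref{G2} shows that
\begin{equation}\label{G3}
G(w_1,0)=w_1^N\lambda(\tb,Y^{*}(\ta,w_1)v).
\end{equation}

On the other hand, substitute $z_2=w^{-1}$ and $z_0=(w+w_0)^{-1}-w^{-1}$ in \eqref{assoc} for each $g_{ij}$. This is allowed because $z_0$ is $w_0$ times a unit of $R[w^{\pm1}][[w_0]]$. Using $-(w+w_0)wz_0=w_0$ and \eqref{product2}, we get
\begin{equation*}
G(w+w_0,w)=w_0^N\sum_{r}f(Y^{*}(\tc^{\,r},w)v)\,w_0^{-r-1}.
\end{equation*}
The left side is a polynomial in $w$ and $w_0$. So $f(Y^{*}(\tc^{\,r},w)v)\in M[w]$ for all $r$. Since $v$ is arbitrary, each $\tc^{\,r}$ is orthogonal. Setting $w=0$ and comparing with \eqref{G3}, we obtain \eqref{key-identity}.
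\end{proof}

\begin{definition}
A functional $f$ is \emph{admissible} if $f(\D^{+}V)=0$ and every homogeneous vector of $V$ has an orthogonal lift.
\end{definition}

The first condition is empty when $V$ is $\BN$-graded. The second can be tested on generators:

\begin{corollary}\label{generators}
Let $T$ be a set of homogeneous vectors that generates $V$ as a vertex algebra. A functional $f$ with $f(\D^{+}V)=0$ is admissible if and only if every element of $T$ has an orthogonal lift.
\end{corollary}

\begin{proof}
In each degree, the vectors having an orthogonal lift form a submodule. The vector $\1$ is an orthogonal lift of itself. By Proposition \ref{key}, the sum of these submodules is a vertex subalgebra.
\end{proof}

Assume $f(\D^{+}V)=0$, and let $\tv$ be an orthogonal lift of $v\in V_n$. Then $\tv(-1)=(-1)^n\sigma\tv$ is another lift of $v$, and \eqref{P-symmetry} gives
\begin{equation}\label{right-orthogonal}
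P(V_{<n},\tv(-1))=0.
\end{equation}

\begin{lemma}\label{unique}
Let $f$ be admissible. If $u\in V_{<m}$ and $P(u,V_{<m})=0$, then $u\in J_f$. In particular, orthogonal lifts are unique modulo $J_f$.
\end{lemma}

\begin{proof}
Suppose that $n\ge m$ and $P(u,V_{<n})=0$. For $v\in V_n$, equation \eqref{right-orthogonal} gives $P(u,v)=P(u,v-\tv(-1))$. This is zero because $v-\tv(-1)\in V_{<n}$. By induction on $n$, we have $P(u,V)=0$.
\end{proof}

\section{Invariant bilinear forms on $\BZ$-graded vertex algebras}
In this section, we define invariance without reference to $L_1$, classify the invariant forms, and construct the action of $\CH$.

\begin{definition}\label{def-invariant}
A bilinear form $(\cdot,\cdot)$ on $V$ is \emph{invariant} if the following conditions hold:
\begin{enumerate}
\item $(V_m,V_n)=0$ for $m\ne n$.
\item $(\1,\D^{+}V)=0$.
\item Every homogeneous $a\in V$ has a lift $\ta$ such that
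\begin{equation}\label{invariance}
(Y(a,z)u,v)=(u,Y^{*}(\ta,z)v)\quad\text{for }u,v\in V.
\end{equation}
\end{enumerate}
Its \emph{radical} is $\{u\mid (u,V)=0\}$, and it is \emph{nondegenerate} if the radical is zero.
\end{definition}

\begin{remark}\label{H-implies}
An $\CH$-invariant form on an $\CH$-module vertex algebra is invariant. For (iii), take $\ta=\sum_iL_1^{(i)}a$. For (ii), use $L_1^{(n)}\1=0$. For (i), the invariance under all $L_0^{(k)}$ gives $((1+x)^{2|m-n|}-1)(V_m,V_n)=0$, and we take the leading coefficient.
\end{remark}

\begin{proposition}\label{bijection}
The map that sends a form to $f=(\1,\cdot)$ is a bijection from the set of invariant forms onto the set of admissible functionals. The form corresponding to $f$ is given by $(a,v)=\lambda(\ta,v)$, where $a$ is homogeneous and $\ta$ is any orthogonal lift of $a$. It satisfies \eqref{invariance} for every orthogonal lift.
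\end{proposition}

\begin{proof}
Let $(\cdot,\cdot)$ be invariant. By (i) and (ii), $f$ is a functional with $f(\D^{+}V)=0$. Taking $u=\1$ in \eqref{invariance}, we get
\begin{equation}\label{vacuum-case}
(e^{z\D}a,v)=f(Y^{*}(\ta,z)v).
\end{equation}
The left side has no negative power of $z$, so $\ta$ is orthogonal. The constant terms give $(a,v)=\lambda(\ta,v)$. Thus $f$ is admissible, and it determines the form by Lemma \ref{unique}.

Conversely, let $f$ be admissible. By Lemma \ref{unique} and \eqref{lambda}, $(a,v)=\lambda(\ta,v)$ does not depend on the orthogonal lift. So it is linear in $a\in V_m$, and it extends to a bilinear form on $V$ that satisfies (i). We have $(\1,\cdot)=f$, which gives (ii). Finally, \eqref{key-identity} is exactly \eqref{invariance} for a homogeneous vector $u=b$.
\end{proof}

\begin{proposition}\label{properties}
Let $(\cdot,\cdot)$ be an invariant form and let $f=(\1,\cdot)$. Then the form is symmetric and its radical is $J_f$. Furthermore, for every orthogonal lift $\tv$ of a homogeneous vector $v$, we have
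\begin{equation}\label{adjoint}
(e^{z\D}u,v)=(u,\tv(z))\quad\text{for }u\in V.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ta$ and $\tv$ be orthogonal lifts of $a\in V_m$ and $v\in V_n$. We claim that
\begin{equation}\label{diagonal}
(a,v)=(-1)^mP(\ta,\tv(-1)).
\end{equation}
For $n\le m$, this follows from \eqref{lambda} and the orthogonality of $\ta$. For $n>m$, both sides vanish by \eqref{right-orthogonal}. When $m=n$, we deduce from \eqref{P-symmetry} that
\begin{equation*}
(a,v)=P(\ta,\sigma\tv)=P(\tv,\sigma\ta)=(v,a).
\end{equation*}
So the form is symmetric.

Next, \eqref{vacuum-case}, \eqref{at-infinity} and \eqref{diagonal} give
\begin{equation*}
(e^{z\D}a,\tv(-z))=(-1)^mz^{n-m}P(\ta,\tv(-1))=(a,v).
\end{equation*}
By linearity, the outer terms are equal for every $a\in V$. We replace $a$ by $e^{-z\D}u$ and then $z$ by $-z$ to obtain \eqref{adjoint}.

By Lemma \ref{pairing} and \eqref{lambda}, we have $(V,J_f)=0$. Conversely, let $v$ lie in the radical. By \eqref{invariance}, so does each $u_rv$. Hence $f(u_rv)=0$ for all $u$ and $r$, and $v\in J_f$.
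\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $V$ be a $\BZ$-graded vertex algebra over a commutative ring $R$, generated by a set $T$ of homogeneous vectors, and let $M$ be an $R$-module.
\begin{enumerate}
\item The map $(\cdot,\cdot)\mapsto f=(\1,\cdot)$ is a bijection from the set of $M$-valued invariant bilinear forms on $V$ onto
\begin{equation*}
\bigl\{f\in\Hom_R(V_0/(\D^{+}V)_0,M)\bigm| \text{every $a\in T$ has an orthogonal lift for $f$}\bigr\}.
\end{equation*}
\item Every invariant form is symmetric. Its radical is the graded ideal $J_f$, which is the largest ideal contained in $\ker f$.
\item The graded vertex algebra $V/J_f$ has exactly one $\CH$-module vertex algebra structure for which the induced form is $\CH$-invariant. In this structure, $\sum_iL_1^{(i)}a$ is the unique orthogonal lift of a homogeneous vector $a$.
\end{enumerate}
\end{theorem}

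\begin{proof}
Part (i) follows from Proposition \ref{bijection} and Corollary \ref{generators}. Part (ii) follows from Proposition \ref{properties} and Lemma \ref{pairing}.

For (iii), we replace $V$ by $V/J_f$ and so assume that $J_f=0$. By Lemma \ref{unique}, each homogeneous $a$ then has a unique orthogonal lift $\ta$, which depends linearly on $a$. Define $L_1^{(i)}a=a^{[i]}$, so that $e^{xL_1}a=\ta(x)\in V[x]$. The operator $L_1^{(i)}$ has degree $-i$, and $e^{xL_1}\1=\1$. Set $L_{-1}^{(i)}=\D^{(i)}$.

By \eqref{adjoint}, $L_1^{(i)}$ is adjoint to $\D^{(i)}$. As the form is nondegenerate, relation \eqref{H1} for $L_1$ follows from the same relation for $\D$. By Proposition \ref{key} and the uniqueness of orthogonal lifts, we have $\tc^{\,r}(x)=e^{xL_1}(a_rb)$. Thus \eqref{product1} is the conjugation formula \eqref{conjugation}. Taking $b=\1$ in \eqref{conjugation} gives \eqref{H2}. Therefore $V$ is an $\CH$-module vertex algebra.

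Identity \eqref{invariance} now reads as \eqref{FHL-invariance}. The identity $(hu,v)=(u,\theta(h)v)$ holds for $h=L_{\pm1}^{(n)}$ by \eqref{adjoint} and symmetry, and for $h=L_0^{(n)}$ because distinct degrees are orthogonal. So it holds for all $h\in\CH$. Finally, in any structure with the required property, $L_{-1}^{(n)}$ and $L_0^{(n)}$ are prescribed and $L_1^{(n)}$ is the adjoint of $\D^{(n)}$. This proves uniqueness.
\end{proof}

\begin{remark}
In (iii), one cannot replace $V/J_f$ by $V$. Let $V=\BF[y]/(y^2)$ with $\deg y=1$ and $Y(a,z)b=ab$. The functional with $f(\1)=1$ is admissible, since $y$ is an orthogonal lift of itself. But $e^{z\D}=1$, so the degree-one part of \eqref{H2} applied to $y$ would give $y=(1-xz)^{-2}y$. Hence $V$ has no $\CH$-module vertex algebra structure.
\end{remark}

\begin{remark}
Suppose that $V$ is of CFT type, is generated by $V_m$ for some $m\ge1$, and has $V_n=0$ for $0<n<m$. By \eqref{P-symmetry}, each $a\in V_m$ is an orthogonal lift of itself, so every functional is admissible. This gives the invariant forms on the affine and Virasoro vertex algebras, and the $\CH$-actions on their simple quotients, without the computations of \cite[Section 5]{LM}. It applies equally to every vertex algebra of CFT type with $V_1=0$ that is generated by $V_2$.
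\end{remark}

\begin{corollary}\label{determinant}
Let $V$ be a $\BZ$-graded vertex algebra over $\BF$ with $\dim V_{\le n}<\infty$ for all $n$. Let $f$ be a nonzero functional with $f(\D^{+}V)=0$. Denote by $\Delta_n$ the determinant of $P_f$ on $V_{\le n}$ in some basis, with $\Delta_n=1$ if $V_{\le n}=0$. Then the following are equivalent:
\begin{enumerate}
\item $V$ has an $\CH$-module vertex algebra structure and a nondegenerate $\CH$-invariant form with $(\1,\cdot)=f$.
\item $\Delta_n\ne0$ for all $n$.
\end{enumerate}
If $V$ is simple and is generated by $V_{\le d}$, then it suffices in \textup{(ii)} to take $n<d$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Remark \ref{H-implies}, (i) means that $f$ is admissible and $J_f=0$. This implies (ii) by Lemma \ref{unique}. Conversely, if $\Delta_{m-1}\ne0$, then every vector in $V_m$ has an orthogonal lift. So (ii) implies that $f$ is admissible, and it clearly implies that $J_f=0$. Under the hypotheses of the last assertion, $f$ is admissible by Corollary \ref{generators}, and $J_f=0$ by simplicity.
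\end{proof}

We close this section by showing that, for $\BN$-graded algebras, it is enough to test a single functional. Let $V$ be $\BN$-graded. For $c,c'\in V_0$ we have $c_rc'=0$ for $r\ge0$, so all modes of $c$ and $c'$ commute. The iterate formula gives
\begin{equation}\label{iterate}
(c_{-1}c')_{-1}=c_{-1}c'_{-1}+\sum_{j\ge0}(c_{-2-j}c'_j+c'_{-2-j}c_j).
\end{equation}
In particular, $V_0$ is a commutative associative algebra under $cc'=c_{-1}c'$. Over a field, a functional $f$ is called \emph{Frobenius} if the form $f(cc')$ on $V_0$ is nondegenerate.

\begin{theorem}\label{frobenius}
Let $V$ be an $\BN$-graded vertex algebra.
\begin{enumerate}
\item If $f$ is admissible and $c$ is a unit of $V_0$, then $f^c=f\circ c_{-1}$ is admissible and $J_{f^c}=J_f$.
\item Suppose that $V$ is defined over $\BF$, that $\dim V_0<\infty$, and that $V$ has a nondegenerate invariant form. Then $(\cdot,\cdot)\mapsto(\1,\cdot)$ is a bijection from the set of nondegenerate invariant forms onto the set of all Frobenius functionals on $V_0$.
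\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\cdot,\cdot)$ be the form of an admissible functional $f$. A vector $c\in V_0$ is an orthogonal lift of itself, so
\begin{equation}\label{degree-zero}
(c,v)=f(c_{-1}v)\quad\text{for }v\in V.
\end{equation}

Let $c$ be a unit and fix $a\in V_m$ with $m\ge0$. Let $A$ be the commutative algebra generated by all modes of vectors in $V_0$, modulo the annihilator of $a$. Let $I$ be the ideal of $A$ generated by the modes $c'_r$ with $c'\in V_0$ and $r\ge0$. These modes lower the degree, so $I^{m+1}=0$. Regard $C=Y(c,-z)$ as an element of $A((z))$. Modulo $I$ it is a power series, and its constant term is invertible by \eqref{iterate}.

We claim that $Cg\in A[[z]]$ for some $g\in1+z^{-1}I[z^{-1}]$. Suppose that $g$ has this form and that $Cg=h+\rho$ with $h\in A[[z]]$ and $\rho\in z^{-1}I^k[z^{-1}]$, where $k\ge1$. This holds for $g=1$ and $k=1$. Since $h\equiv C$ modulo the nilpotent ideal $I$, the series $h$ is invertible in $A[[z]]$. Let $q$ be the polar part of $h^{-1}\rho$. Then
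\begin{equation*}
Cg(1-q)=h+h(h^{-1}\rho-q)-\rho q\in A[[z]]+z^{-1}I^{2k}[z^{-1}].
\end{equation*}
Repeating this step finitely many times proves the claim.

Thus $Y(c,-z)g(z)a\in V[[z]]$. Let $b^j$ be the component in $V_{m-j}$ of the coefficient of $z^{-j}$ in $g(z)a$, so that $b^0=a$. Taking the component of degree $m+l$ in each coefficient of $z^l$, we get $Y(c,-z)\sum_jz^{-j}b^j\in V[[z]]$. By skew-symmetry, $\sum_jz^{-j}Y(b^j,z)c\in V[[z]]$. Choose lifts $\tb^j$ of $b^j$ that are orthogonal for $f$, and set $\hat a=\sum_j(-1)^j\tb^j$. This is a lift of $a$, and $Y^{*}(\hat a,z)=\sum_jz^{-j}Y^{*}(\tb^j,z)$. By \eqref{degree-zero} and \eqref{invariance},
\begin{equation*}
f^c(Y^{*}(\hat a,z)v)=(c,Y^{*}(\hat a,z)v)=\Bigl(\sum_jz^{-j}Y(b^j,z)c,\,v\Bigr).
\end{equation*}
This has no negative power of $z$, so $\hat a$ is orthogonal for $f^c$. Hence $f^c$ is admissible. The ideal $J_f$ lies in $\ker f^c$, so $J_f\subset J_{f^c}$. The same argument with $c^{-1}$ gives equality, which proves (i).

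For (ii), equation \eqref{degree-zero} shows that the functional $f$ of a nondegenerate invariant form is Frobenius. As $\dim V_0<\infty$, every functional equals $f^c$ for some $c\in V_0$, and it is Frobenius exactly when $c$ is a unit. Now apply (i) and Theorem \ref{main}.
\end{proof}

\section{$\CH$-module vertex algebras and vertex operator algebras}
In this section, we treat the case where some or all of the operators $L_1^{(n)}$ are given in advance. For $d,s\in\BN$, we say that $V$ is \emph{of type $(d,s)$} if $V_{<-s}=0$ and $V$ is generated by $V_{\le d}$.

Let $N\in\BN\cup\{\infty\}$. For $N=\infty$, a congruence modulo $t^{N+1}$ means an equality.

\begin{lemma}\label{truncation}
Let $V$ be a $\BZ$-graded vertex algebra. Let $K(t)=\sum_{j=0}^{N}t^jK_j:V\to V[t]$ be a linear map such that $K_j$ has degree $-j$, $K_0=1$, and $K(t)\1=\1$. Let $f$ be a functional such that
\begin{equation}\label{mobius}
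P(K(t)a,v)\equiv(1-t)^{m-n}P(a,K(-t)v)\pmod{t^{N+1}}
\end{equation}
for all $a\in V_m$, $v\in V_n$ and $m,n\in\BZ$. Then $f$ is admissible in each of the following cases:
\begin{enumerate}
\item $N=\infty$.
\item $V$ is of type $(d,s)$ with $d+s\le N$.
\item $V$ is of CFT type and is generated by $V_{\le N+1}$.
\end{enumerate}
Furthermore, $K(1)a$ is an orthogonal lift of $a\in V_m$ for all $m$ in case \textup{(i)}, and for $m\le d$ in case \textup{(ii)}.
\end{lemma}

\begin{proof}
Consider cases (i) and (ii). Let $a\in V_{-k}$ with $k\ge1$. Taking $v=\1$ in \eqref{mobius}, we get
\begin{equation*}
(1-t)^kP(K(t)a,\1)\equiv P(a,\1)=f(\D^{(k)}a)\pmod{t^{N+1}}.
\end{equation*}
The left side is a polynomial. In case (ii) we may assume that $k\le s$, and then its degree is at most $k+(s-k)\le N$. So in both cases the congruence is an equality of polynomials. Setting $t=1$ gives $f(\D^{+}V)=0$.

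Now let $n<m$. Both sides of \eqref{mobius} are polynomials. In case (ii), with $m\le d$, both have degree at most $m+s\le N$. So they are equal, and setting $t=1$ gives $P(K(1)a,v)=0$. By Corollary \ref{generators}, $f$ is admissible.

In case (iii), we have $f(\D^{+}V)=0$ automatically. By \eqref{P-symmetry}, $V_0$ is $P$-orthogonal on both sides to all vectors of positive degree. Let $1\le m\le N+1$. For $1\le n<m$, both sides of \eqref{mobius} therefore have degree at most $m-1\le N$, and so they are equal. Setting $t=1$, we see that $\ta=\sum_{j<m}K_ja$ satisfies $P(\ta,V_n)=0$. We also have $P(\ta,V_0)=0$, because all components of $\ta$ have positive degree. Corollary \ref{generators} applies again.
\end{proof}

The first assertion of the next theorem is Li and Mu's theorem \cite{LM} (cf. \cite{R1}, \cite{G1}), here deduced from Theorem \ref{main}. The second assertion sharpens it.

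\begin{theorem}\label{finite-formula}
Let $V$ be an $\CH$-module vertex algebra, and set $(L_1^{+}V)_0=\sum_{n\ge1}L_1^{(n)}V_n$. Then the module of $\CH$-invariant forms on $V$ is isomorphic to $\Hom_R(V_0/(L_1^{+}V)_0,M)$. If $V$ is of type $(d,s)$, then
\begin{equation}\label{finite-sum}
(L_1^{+}V)_0=\sum_{n=1}^{d+s}L_1^{(n)}V_n.
\end{equation}
Over a field of characteristic $p>0$, this sum equals $\sum_{p^r\le d+s}L_1^{(p^r)}V_{p^r}$.
\end{theorem}

\begin{proof}
Let $N=\infty$, or let $N=d+s$ if $V$ is of type $(d,s)$. Let $f$ be a functional that vanishes on $L_1^{(j)}V_j$ for $1\le j\le N$. Then $fe^{xL_1}\equiv f$ modulo $x^{N+1}$. Let $a\in V_m$ and $v\in V_n$. Apply $f$ to \eqref{conjugation} with $b=e^{-xL_1}v$, and put $t=xz$. By \eqref{two-point}, the left side is congruent to $z^{-m-n}P(a,e^{-tL_1}v)$, and the right side is
\begin{equation*}
\sum_{i\ge0}x^i(1-t)^{i-2m}\Bigl(\frac{z}{1-t}\Bigr)^{i-m-n}P(L_1^{(i)}a,v)=z^{-m-n}(1-t)^{n-m}P(e^{tL_1}a,v).
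\end{equation*}
So \eqref{mobius} holds with $K_j=L_1^{(j)}$. By Lemma \ref{truncation}, $f$ is admissible and $\sum_iL_1^{(i)}a$ is an orthogonal lift for all $a$ in a homogeneous generating set.

Give $V/J_f$ the $\CH$-action of Theorem \ref{main}, and let $\pi:V\to V/J_f$ be the quotient map. Then $\pi(e^{xL_1}a)=e^{xL_1}\pi(a)$ holds for the generators. Since \eqref{conjugation} holds in both algebras, the homogeneous vectors with this property span a vertex subalgebra. Hence $\pi$ is $\CH$-linear, and the form of $f$ is $\CH$-invariant on $V$.

On the other hand, an $\CH$-invariant form satisfies $(\1,L_1^{(n)}v)=(\D^{(n)}\1,v)=0$ for all $n\ge1$. It is determined by $(\1,\cdot)$, by Remark \ref{H-implies} and Theorem \ref{main}. With $N=\infty$, this proves the first assertion. With $N=d+s$, it shows that $f$ vanishes on $(L_1^{+}V)_0$. Taking for $f$ the quotient map of $V_0$ by the right side of \eqref{finite-sum}, we obtain \eqref{finite-sum}.

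Finally, if $p^r\le n<p^{r+1}$, then $L_1^{(p^r)}L_1^{(n-p^r)}=\binom{n}{p^r}L_1^{(n)}$. This binomial coefficient is nonzero modulo $p$ by Lucas' theorem. So $L_1^{(n)}V_n\subset L_1^{(p^r)}V_{p^r}$ in characteristic $p$.
\end{proof}

Next, we assume that only one operator is given. Let $L(1)$ be an operator of degree $-1$ on $V$ such that $L(1)\1=0$ and
\begin{equation}\label{L1-bracket}
[L(1),Y(a,z)]=Y(L(1)a,z)+\Bigl(2mz+z^2\frac{d}{dz}\Bigr)Y(a,z)\quad\text{for }a\in V_m.
\end{equation}
We say that a form is \emph{compatible with $L(1)$} if $(\D^{(1)}u,v)=(u,L(1)v)$ for $u,v\in V$.

The main example is a \emph{vertex operator algebra} over a field of characteristic different from $2$ (see \cite{DR}). This is a $\BZ$-graded vertex algebra with $\dim V_{\le n}<\infty$ for all $n$, together with a vector $\omega\in V_2$ whose modes $L(r)=\omega_{r+1}$ satisfy the Virasoro relations, $L(-1)=\D^{(1)}$, and $L(0)|_{V_n}=n$. Here \eqref{L1-bracket} is the commutator formula for $\omega_2$.

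\begin{theorem}\label{Li-modular}
Let $V$ be a $\BZ$-graded vertex algebra over a field of characteristic $p>0$, with an operator $L(1)$ as above. Assume either that $V$ is of type $(d,s)$ with $d+s<p$, or that $V$ is of CFT type and is generated by $V_{\le p}$. Then the invariant forms compatible with $L(1)$ constitute a vector space isomorphic to $(V_0/L(1)V_1)^{*}$. On the quotient of $V$ by the radical of such a form, the $\CH$-action of Theorem \ref{main} satisfies $L_1^{(1)}=L(1)$.
\end{theorem}

\begin{proof}
Let $f$ be a functional, with values in any vector space, that vanishes on $L(1)V_1$. Let $a$ and $v$ be homogeneous and set $k=\deg a-\deg v$. From \eqref{L1-bracket} and \eqref{two-point} we get
\begin{equation}\label{first-order}
P(L(1)a,v)=-kP(a,v)-P(a,L(1)v).
\end{equation}
Set $K_j=L(1)^j/j!$ for $0\le j<p$. We prove by induction that
\begin{equation}\label{higher-order}
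P(K_ja,v)=(-1)^j\sum_{i=0}^{j}\binom{k}{j-i}P(a,K_iv)\quad\text{for }0\le j<p.
\end{equation}
This is clear for $j=0$. Assume it for some $j<p-1$. Apply it to the pair $L(1)a$, $v$, and then apply \eqref{first-order} to each pair $a$, $K_iv$. The result is
\begin{equation*}
(j+1)P(K_{j+1}a,v)=(-1)^{j+1}\sum_{i=0}^{j+1}\left[(k+i)\binom{k-1}{j-i}+i\binom{k-1}{j+1-i}\right]P(a,K_iv),
\end{equation*}
where $\binom{k-1}{-1}=0$. The bracket equals $k\binom{k-1}{j-i}+i\binom{k}{j+1-i}=(j+1)\binom{k}{j+1-i}$. This completes the induction. Now \eqref{higher-order} is \eqref{mobius} with $N=p-1$, so $f$ is admissible by Lemma \ref{truncation}.

By \eqref{first-order}, the graded ideal $J_f$ is stable under $L(1)$. On $\bar V=V/J_f$, the operator $L_1^{(1)}$ also satisfies \eqref{first-order}: it satisfies \eqref{L1-bracket}, which is the coefficient of $x$ in \eqref{conjugation}, and $f$ vanishes on its image. So $\delta=L(1)-L_1^{(1)}$ is an operator of degree $-1$ on $\bar V$ with $P(\delta u,v)=-P(u,\delta v)$. Let $\ta$ be the orthogonal lift of $a\in\bar V_m$. Then $\delta\ta\in\bar V_{<m}$ and $P(\delta\ta,\bar V_{<m})=0$. By Lemma \ref{unique}, $\delta\ta=0$, and its component of degree $m-1$ gives $\delta a=0$. Thus $L_1^{(1)}=L(1)$, and the form of $f$ is compatible with $L(1)$.

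Conversely, the functional of a compatible form vanishes on $L(1)V_1$, because $\D^{(1)}\1=0$. By Theorem \ref{main}, we have a bijection between $(V_0/L(1)V_1)^{*}$ and the compatible invariant forms. It is linear, since it sends $\phi$ to $\phi\circ B$, where $B$ is the form of the quotient map $V_0\to V_0/L(1)V_1$.
\end{proof}

For a simple algebra, the radical of a nonzero invariant form is zero. Hence we have:

\begin{corollary}\label{self-dual}
Let $V$ be a simple vertex operator algebra of CFT type over a field of odd characteristic $p$. Suppose that $L(1)V_1=0$ and that $V$ is generated by $V_{\le p}$. Then $V$ has an $\CH$-module vertex algebra structure with $L_1^{(1)}=L(1)$, and a nondegenerate symmetric $\CH$-invariant form with $(\1,\1)=1$. The structure and the form are uniquely determined by these properties.
\end{corollary}

\section{Lattice vertex algebras and Weyl vertex algebras}
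In this section, we show that the bounds of Section 5 cannot be improved. Let $\BF$ be a field of characteristic $p>0$. We refer to \cite{K} for the lattice, Weyl and Heisenberg vertex algebras in characteristic zero.

First, we consider the bounds that involve $d+s$.

\begin{proposition}\label{lattice-example}
Let $d,s\in\BN$, and suppose that $q=d+s$ is a power of $p$. Then there are an $\CH$-module vertex algebra $V$ of type $(d,s)$ over $\BF$ and a functional $f$ such that
\begin{equation*}
f(L_1^{(n)}V_n)=0\quad\text{for }1\le n<q,\qquad f(L_1^{(q)}V_q)\ne0,
\end{equation*}
and such that $f$ is not admissible.
\end{proposition}

\begin{proof}
Let $L=\BZ\alpha\oplus\BZ\beta$ with $\langle\alpha,\alpha\rangle=-2s$, $\langle\beta,\beta\rangle=2d$ and $\langle\alpha,\beta\rangle=s-d$. This is an even lattice of determinant $-q^2$. The lattice vertex algebra $V_L$ over $\BQ$ is an $\CH$-module vertex algebra through its conformal vector. The vectors $u=e^{\alpha}$ and $v=e^{\beta}$ are killed by $L(1)$ and have degrees $-s$ and $d$. The vector $e^{\alpha+\beta}$ has degree $0$.

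Let $U$ be the vertex subalgebra over $\BZ$ generated by $u$ and $v$. It is spanned by the vectors obtained from $\1$ by applying modes of $u$ and $v$. By \eqref{conjugation}, it is stable under all $L_1^{(n)}$. Write $U=\bigoplus_{i,j\ge0}U^{i,j}$, where $U^{i,j}$ has lattice degree $i\alpha+j\beta$. The sum $I$ of the $U^{i,j}$ with $\max(i,j)\ge2$ is a graded ideal stable under all $L_1^{(n)}$. Set $V=\BF\otimes_{\BZ}(U/I)$. The degrees in $U^{0,0}$, $U^{1,0}$, $U^{0,1}$ and $U^{1,1}$ are at least $0$, $-s$, $d$ and $0$, respectively. So $V$ is an $\CH$-module vertex algebra of type $(d,s)$.

Let $f$ be the coefficient of $e^{\alpha+\beta}$, with the sign chosen so that
\begin{equation}\label{lattice-two-point}
f(Y(u,z_1)Y(v,z_2)\1)=(z_1-z_2)^{s-d},\qquad f(Y(v,z_2)Y(u,z_1)\1)=(-z_2+z_1)^{s-d}.
\end{equation}
The coefficients of these two products span $U^{1,1}$, and $f$ vanishes on the other $U^{i,j}$. So $f$ is integral on $U$ and induces a functional on $V$. By \eqref{conjugation}, replacing $f$ by $fe^{xL_1}$ multiplies both series in \eqref{lattice-two-point} by
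\begin{equation*}
(1-xz_1)^{2s}(1-xz_2)^{-2d}\bigl((1-xz_1)(1-xz_2)\bigr)^{d-s}=\Bigl(\frac{1-xz_1}{1-xz_2}\Bigr)^{q}.
\end{equation*}
Over $\BF$, this factor is congruent to $1-x^q(z_1-z_2)^q$ modulo $x^{q+1}$. This proves the assertions about $L_1^{(n)}$.

Finally, $u\in V_{<d}$ and $P(v,u)=\pm1$. Only the image of $U^{0,1}$ can pair nontrivially with $u$, so $P(V_{<d},u)=0$. Hence $v$ has no orthogonal lift.
\end{proof}

Thus the last prime power in Theorem \ref{finite-formula} cannot be omitted. The case $q=p$ shows that the hypothesis $d+s<p$ in Theorem \ref{Li-modular} cannot be weakened to $d+s\le p$.

Next, we turn to simple vertex operator algebras of CFT type. The construction uses the fact that $L(0)$ determines the grading only modulo $p$.

\begin{theorem}\label{counterexample}
Let $p$ be odd. There is a simple vertex operator algebra $V$ of CFT type over $\BF$, generated by $V_{\le p+1}$ and satisfying $L(1)V_1=0$, that has no nonzero invariant bilinear form. There is also a simple vertex operator algebra of CFT type with $V_1=0$ that has no nonzero invariant bilinear form. In particular, neither has a nonzero $\CH$-invariant form for any $\CH$-module vertex algebra structure.
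\end{theorem}

\begin{proof}
Set $n=p+2$. Let $W$ be the Weyl vertex algebra on generators $\beta^i,\gamma^i$ for $1\le i\le n$. Its defining brackets are $[\beta^i_r,\gamma^j_t]=\delta_{i,j}\delta_{r+t,-1}$, while the modes of the $\beta^i$ commute among themselves, as do those of the $\gamma^i$. As a space, $W$ is the polynomial algebra in the $\beta^i_r$ and $\gamma^i_r$ with $r<0$. It has the conformal vector
\begin{equation*}
\omega=\frac12\sum_{i=1}^{n}(\beta^i_{-1}\gamma^i_{-2}-\beta^i_{-2}\gamma^i_{-1})\1,
\end{equation*}
for which the generators are primary of weight $\frac12$. All of this, including the $\frac12\BZ$-grading by weight, is defined over $\BZ[\frac12]$ and hence over $\BF$. There is also a $\BZ^n$-grading by charge, in which $\beta^i$ has the $i$th standard basis vector as its charge and $\gamma^i$ has the opposite charge.

For $k\in\BZ$, let $U^k$ be the subspace of charge $(k,\dots,k)$. Then $U=\bigoplus_kU^k$ is a vertex subalgebra containing $\omega$. The weights in $U^k$ lie in $|k|n/2+\BN$. We assign to a vector of weight $h$ in $U^k$ the degree $h-kp/2$. The degrees in $U^k$ then lie in
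\begin{equation}\label{degree-bounds}
k+\BN\quad\text{if }k\ge0,\qquad |k|(p+1)+\BN\quad\text{if }k<0.
\end{equation}
Since degree and weight have the same image in $\BF$, this makes $U$ a vertex operator algebra of CFT type. Set
\begin{equation*}
u=\beta^1_{-1}\cdots\beta^n_{-1}\1,\qquad v=\gamma^1_{-1}\cdots\gamma^n_{-1}\1.
\end{equation*}
These vectors have degrees $1$ and $p+1$. The space $U_1$ is spanned by $u$ and the vectors $\beta^i_{-1}\gamma^i_{-1}\1$. As $L(1)$ commutes with all $\beta^i_{-1}$ and $\gamma^i_{-1}$, we have $L(1)U_1=0$.

Let $U'$ be the vertex subalgebra generated by $u$, $v$ and $\omega$. Let $f$ be the functional on $U'$ with $f(\1)=1$, and set $V=U'/J_f$. This is a vertex operator algebra of CFT type, generated by $V_{\le p+1}$, with $L(1)V_1=0$. Every proper graded ideal of $V$ lies in $\ker f$, so it is zero by Lemma \ref{pairing}. If $I$ is any nonzero ideal, the top-degree components of its elements span a nonzero graded ideal, which therefore contains $\1$. As $V_{<0}=0$, it follows that $\1\in I$. Thus $V$ is simple.

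The operator $u_{n-1}$ is the sum of the products $\beta^1_{r_1}\cdots\beta^n_{r_n}$ with $\sum_ir_i=0$. Such a product kills $v$ if some $r_i$ is positive. Hence $u_{n-1}v=\beta^1_0\cdots\beta^n_0v=\1$, and so $P(v,u)=\pm1$. On the other hand, only $U^{-1}$ can pair nontrivially with $u$, so \eqref{degree-bounds} gives $P(V_{<p+1},u)=0$. Since $u\in V_{<p+1}$, the vector $v$ has no orthogonal lift. Every functional on $V$ is a multiple of $f$, so only the zero functional is admissible. By Theorem \ref{main}, $V$ has no nonzero invariant form.

For the second example, take for $W$ the Heisenberg vertex algebra with $[\beta^i_r,\gamma^j_t]=r\delta_{i,j}\delta_{r+t,0}$ and $\omega=\sum_i\beta^i_{-1}\gamma^i_{-1}\1$. Its generators have weight $1$. Define $U^k$, $u$ and $v$ as before, and assign to a vector of weight $h$ in $U^k$ the degree $h-kp$. The degrees in $U^k$ are at least $2k$ for $k>0$, and at least $|k|(2p+2)$ for $k<0$. Also, $U^0$ has no nonzero vector of weight $1$. So $U$ is of CFT type with $U_1=0$. The vectors $u$ and $v$ have degrees $2$ and $2p+2$, and $u_{2n-1}v=\beta^1_1\cdots\beta^n_1v=\1$. Form $V=U'/J_f$ as above. Again $V$ is simple, $P(v,u)=\pm1$, and $P(V_{<2p+2},u)=0$. So $v$ has no orthogonal lift, and $V$ has no nonzero invariant form.

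The last assertion follows from Remark \ref{H-implies}.
\end{proof}

\end{document}
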